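# A Simpler Proof of the Instance-Optimality Bounds for Bidirectional Dijkstra on Simple Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the number of adjacency-list queries needed to compute the distance from $s$ to $t$ in a simple graph with $n$ vertices, $m$ edges, and positive real weights. Bertram, Jensen, Thorup, Wang, and Yan recently determined how far bidirectional Dijkstra is from being instance-optimal. On undirected graphs, its ratio is constant when the lists are randomly ordered, and $\Theta(\min\{\lceil m/n\rceil,n^{1/3}\})$ when the order is part of the instance. On directed graphs, it is $\Theta(\lceil m/n\rceil)$ in both cases.

We give a simpler, self-contained proof of these bounds and of the accompanying lower bounds for all algorithms. The main argument has two steps. A correct algorithm must look inside a certain subgraph of constant size, and by symmetry it cannot control what it sees first there. This argument proves the constant ratio and drives all the lower bounds. It also removes the earlier restriction $m=O(n\sqrt n)$ from the lower bound for directed graphs with randomly ordered lists.

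## 1 Introduction

Bidirectional Dijkstra computes the distance from $s$ to $t$ by searching forward from $s$ and backward from $t$. It often stops after seeing little of the graph. Instance-optimality asks whether any correct algorithm, even one designed for the input at hand, could stop much sooner.

**Multigraphs.** Haeupler, Hladík, Rozhoň, Tarjan, and Tětek [4] showed that on positively weighted multigraphs, no algorithm can save more than a constant factor. If a competitor overlooks an edge near $s$ and an edge near $t$, the two edges can be rewired into a shortcut that it does not notice. The underlying observation, that one of any two vertices $u,v$ with $d(s,u)+d(v,t)<d(s,t)$ must be examined, appears earlier in heuristic search [3].

**Simple graphs.** In a simple graph, the rewiring may be blocked by an existing edge. Bertram, Jensen, Thorup, Wang, and Yan [1] worked out the consequences, which depend on whether the competitor may know the order of the adjacency lists. Independently, Požar [5] gave sufficient conditions for instance-optimality when the order is fixed. One of the lower-bound constructions of [1] has since been adapted to personalized PageRank [2].

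**Our contribution.** We give a simpler proof of the main result of [1].

**Theorem 1.1.** *On simple graphs with $n$ vertices, at most $m\le n^2$ edges, and positive real weights, the instance-optimality ratios are as follows.*

| Graph | Order model | Bidirectional Dijkstra | Every good algorithm |
|---|---|---|---|
| Undirected | oblivious | $O(1)$ [Thm 4.1] | $\Omega(1)$ (trivial) |
| Undirected | dependent | $O(\min\{\lceil m/n\rceil,n^{1/3}\})$ [Thm 7.2] | $\Omega(\min\{\lceil m/n\rceil,n^{1/3}\})$ [Thm 6.1] |
| Directed | either | $O(\lceil m/n\rceil)$ [Thm 7.1] | $\Omega(\lceil m/n\rceil)$ [Thm 5.1] |

For directed graphs in the order-oblivious model, [1] proves the bound in the last column only when $m=O(n\sqrt n)$. To our knowledge, the denser range is new. We do not revisit the additional results of [1] on maximum degree, easy instances, and other query or weight models.

The proof is simpler in three ways.

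- **The constant ratio.** The proof in [1] classifies edges by their probability of being read, transfers these bounds between neighboring edges, and then distinguishes several configurations. We need no classification or transfer. Any two critical edges span a subgraph that the competitor must look into, and its first look hits one of those two edges with probability at least $1/3$.
- **The lower bounds.** In [1], directed graphs require one construction for each order model, and a further variant for bidirectional Dijkstra itself. We use a single construction, analyzed by the same first-look argument. On undirected graphs, the hardness for all algorithms is a direct application of Theorem 4.1.
- **The remaining upper bounds.** Here the ideas are those of [1]. We shorten them by using edge subdivision in both the directed and undirected cases, and by replacing the two-sided notion of "very bad" edges with one spare edge on the side of $s$.

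The only facts used without proof are the textbook invariants of Dijkstra's algorithm.

### 1.1 Model

We use the model of [1].

**Queries.** The vertices are numbered $1,\dots,n$. The algorithm knows $n$, which is sufficiently large, and the numbers of $s\ne t$. Each vertex has a list of out-edges and a list of in-edges, or a single list if the graph is undirected. We call a position in a list a *slot*, so each edge occupies two slots. A query either asks for the length of a list or *reads* a slot. A read returns the other end of the edge and its weight, or null if the slot does not exist. An *ordering* consists of the vertex numbering and the order of all lists.

**Good algorithms.** A randomized algorithm is *good* if it outputs $d(s,t)$, possibly $\infty$, with probability at least $9/10$ on every simple positively weighted graph under every ordering. No bound on the number of edges is promised to it.

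**Order models and ratios.** In the *order-dependent* model, an instance is a graph with an ordering, and the cost of an algorithm is its expected number of queries. In the *order-oblivious* model, an instance is just a graph, and the expectation is also over a uniformly random ordering.

Let $\tau(I)$ be the infimum of the costs of good algorithms on $I$. The *instance-optimality ratio* of $A$ is the supremum of $\mathrm{cost}_A(I)/\tau(I)$ over instances with $n$ vertices and at most $m$ edges. An upper bound in the order-dependent model carries over to the order-oblivious model by averaging over orderings.

### 1.2 Paper Organization

Section 2 bounds the cost of bidirectional Dijkstra by a graph parameter $\kappa$, and Section 3 fixes the terminology for modifying graphs. Section 4 proves the constant ratio. Sections 5 and 6 prove the lower bounds, and Section 7 proves the remaining upper bounds.

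## 2 Recalling Bidirectional Dijkstra

The algorithm runs Dijkstra's algorithm forward from $s$, with labels $\hat d(s,\cdot)$, and backward from $t$, with labels $\hat d(\cdot,t)$. It maintains
$$\mu=\min_v\big(\hat d(s,v)+\hat d(v,t)\big)$$
and two radii $r_s,r_t$, initially $0$. It alternates forward and backward steps. A forward step is as follows, and a backward step is symmetric.

1. While there is no current vertex with an unscanned out-edge:
   - Close the open vertex $u$ of smallest label, make it current, and set $r_s\gets\hat d(s,u)$. If no vertex is open, set $r_s\gets\infty$.
   - If $r_s+r_t\ge\mu$, return $\mu$.
2. *Scan* the next out-edge of the current vertex: read it, relax it, open its head unless it is closed, and update $\mu$.

This is Algorithm 2 of [1]. That version repeats the stopping test at the start of each round, which has no effect by Lemma 2.1 below.

We use the standard invariants. Labels are upper bounds on distances, and vertices are closed in order of distance, with exact labels. In particular, all out-edges of $u$ have been scanned forward once $d(s,u)<r_s$, and symmetrically for the backward search. The next lemma is a form of the stopping lemma in the revised version of [4].

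**Lemma 2.1.** *At any time, $r_s+r_t\ge\mu$ if and only if $r_s+r_t\ge d(s,t)$, and in that case $\mu=d(s,t)$.*

*Proof.* Since $\mu\ge d(s,t)$, it suffices to show that $r_s+r_t\ge d(s,t)$ implies $\mu\le d(s,t)$. We may assume that $d(s,t)$ is finite. On a shortest $s$–$t$ path, let $v$ be the first vertex with $d(s,v)\ge r_s$, or $v=t$ if there is none.

Either $v=s$ or the predecessor of $v$ is at distance less than $r_s$ from $s$, so $\hat d(s,v)$ is exact. If $v\neq t$, then $d(v,t)\le d(s,t)-r_s\le r_t$, so the successor of $v$ is at distance less than $r_t$ from $t$. Thus $\hat d(v,t)$ is exact too, and $\mu\le d(s,t)$. ∎

For a directed edge $e=(u,v)$, let $d(s,e)=d(s,u)$ and $d(e,t)=d(v,t)$. For an undirected edge, measure each distance at the nearer end. Call edge sets $E_s,E_t$ *separated* if
$$d(s,e)+d(f,t)<d(s,t)\qquad\text{for all } e\in E_s,\ f\in E_t .$$
Let $\kappa$ be the maximum of $\min\{|E_s|,|E_t|\}$ over all separated pairs. It does not depend on the ordering, and $\kappa\le m$.

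**Lemma 2.2.** *Under every ordering, bidirectional Dijkstra returns $d(s,t)$ after $O(\kappa+1)$ queries.*

*Proof.* Correctness follows from Lemma 2.1. Every change of radius is followed by a test, so $r_s+r_t<d(s,t)$ at the last scan. The radii never decrease, so the edge sets scanned by the two searches are separated. Hence one of them has at most $\kappa$ edges.

A search scans an edge at most twice, and the searches alternate, so there are at most $4\kappa+1$ scans. Each closed vertex needs one degree query and, apart from $s$ and $t$, was opened by a scan. ∎

## 3 The Framework

Our lower bounds on cost rest on the usual indistinguishability argument.

**Lemma 3.1.** *Let $G$ and $G'$ be ordered graphs with different $s$–$t$ distances. With probability at least $4/5$, a good algorithm running on $G$ makes a query that $G'$ would answer differently.*

*Proof.* Run the algorithm on both graphs with the same random seed. With probability at least $4/5$, both outputs are correct and hence different. The runs can diverge only at such a query. ∎

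In particular, every good algorithm has cost at least $4/5$ on every instance, so the case $\kappa=0$ is trivial. When proving upper bounds on the ratio, we therefore fix separated sets with $|E_s|=|E_t|=\kappa\ge1$ and a good algorithm $A$ of cost $Q$. By Lemma 2.2, it suffices to bound $\kappa/Q$.

We obtain $G'$ from $G$ by the following operations, where $\varepsilon>0$ is sufficiently small for the graph at hand.

- Making an edge *cheap* sets its weight to $\varepsilon$.
- A *switch* replaces two edges by two non-edges on the same four vertices, preserving all degrees.
- *Subdividing* $(u,x)$ by a vertex $w$ replaces it by cheap edges $(u,w)$ and $(w,x)$, which must both be new.

A new edge takes the freed slot in a list if there is one, and is otherwise appended. All other slots are unchanged. Neither making an edge cheap nor subdividing it increases any distance.

## 4 Instance-Optimality for Undirected Graphs in the Order-Oblivious Model

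**Theorem 4.1.** *In the order-oblivious model, every good algorithm has cost at least $2\kappa/15$ on every undirected graph. Hence bidirectional Dijkstra is instance-optimal.*

*Proof.* Fix $e\in E_s$ and $f\in E_t$, and let $W$ be the set of their at most four ends. Call an edge *inner* if both its ends are in $W$, and call a slot inner if it holds an inner edge.

**The algorithm must look inside $W$.** Let $a\in W$ be nearest to $s$, and let $b\in W$ be nearest to $t$. Then $d(s,a)+d(b,t)<d(s,t)$, and shortest paths from $s$ to $a$ and from $b$ to $t$ use no inner edge.

If the inner edges do not connect $a$ to $b$, they consist of just two disjoint edges $aa'$ and $bb'$, and we switch these to $ab$ and $a'b'$. Now make all inner edges cheap. The new distance is at most
$$d(s,a)+3\varepsilon+d(b,t)<d(s,t),$$
and only inner slots have changed. By Lemma 3.1, under every ordering, $A$ reads an inner slot with probability at least $4/5$.

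**It cannot control its first look.** Let the ordering be random. Condition on the seed, the vertex numbering, and the contents of all non-inner slots. This determines whether $A$ reads an inner slot and, if so, which one it reads first.

The owner of that slot has at most three inner edges, one of which is $e$ or $f$. These edges are still in uniformly random order, so the slot holds $e$ or $f$ with probability at least $1/3$.

Thus, writing $p(g)$ for the probability that $A$ reads the edge $g$, we have
$$p(e)+p(f)\ge\tfrac45\cdot\tfrac13=\tfrac4{15}.$$
Since $\sum_g p(g)\le Q$, averaging over $e\in E_s$ and $f\in E_t$ gives $2Q/\kappa\ge4/15$. ∎

## 5 Instance-Non-Optimality for Directed Graphs

**Theorem 5.1.** *In both order models, every good algorithm has ratio $\Omega(\lceil m/n\rceil)$ on directed graphs.*

As in [1], a tailored algorithm will certify its answer from the degrees and one piece of instance-specific knowledge. In our construction, the degrees do not reveal where that knowledge points.

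The claim is trivial for $m<n$, so assume $m\ge n$ and put $k=\lfloor\sqrt m/5\rfloor\ge2$. Take disjoint vertex sets with $|U|=|V|=k+1$ and $|X|=|Y|=k$. Call $U\cup X$ the *left side* and $V\cup Y$ the *right side*.

A perfect matching $M$ between the sides is *admissible* if it has no pair in $X\times Y$. It then has $k$ pairs in $X\times V$, $k$ pairs in $U\times Y$, and one *special pair* $(u^*,v^*)\in U\times V$. The graph $G_M$ has the following edges:

- an edge from every left vertex to every right vertex, except for the pairs in $M$ and in $X\times Y$;
- an edge from $s$ to every vertex of $X$, and from every vertex of $Y$ to $t$.

All further vertices are isolated. The vertices of $U$ have fixed *names* $1,\dots,k+1$, and an edge leaving $u\in U$ has the name of $u$ as its weight. All other weights are $1$.

The construction uses $4k+4\le n$ vertices and $3k^2+4k\le m$ edges, and $t$ is unreachable from $s$. Whatever $M$ is, the degrees are:

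| | $U$ | $X$ | $V$ | $Y$ |
|---|---|---|---|---|
| in-degree | $0$ | $1$ | $2k$ | $k$ |
| out-degree | $2k$ | $k$ | $0$ | $1$ |

**Lemma 5.2.** *For each $M$, some good algorithm makes $O(n)$ queries on $G_M$ under every ordering.*

*Proof.* The algorithm performs three checks.

1. It queries all degrees and checks that they are those of $G_M$, up to renumbering the vertices other than $s,t$. This identifies $U,X,V,Y$.
2. It checks that the out-neighbors of $s$ are $X$ and the in-neighbors of $t$ are $Y$.
3. It reads one out-edge of each vertex in $U$ to find a vertex with the name of $u^*$. It reads that vertex's list and checks that some vertex of $V$ is missing from it.

If all checks pass, as they do on $G_M$, it outputs $\infty$ after $O(n)$ queries. Otherwise it reads the whole graph and computes the answer.

Consider any simple graph that passes. The in-edges of $X$ and of $t$ are accounted for, so all $2k(k+1)$ edges leaving $U$ end in $V\cup Y$. At most $(k+1)^2-1$ of them end in $V$, so at least $k^2$ end in $Y$. These are all the in-edges of $Y$. Hence no edge enters $U\cup Y\cup\{t\}$ from outside, and $\infty$ is correct. ∎

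**Lemma 5.3.** *If the admissible matching $M$ and the ordering are uniformly random, then every good algorithm $A$ makes $Q\ge k^2/10$ queries on $G_M$ in expectation.*

*Proof.* Let $W$ consist of the special pair, two random pairs of $M$ in $X\times V$, and two random pairs of $M$ in $U\times Y$. Define inner edges and slots as in Section 4. Call an edge from left to right *ordinary* if it avoids $u^*$ and $v^*$.

**The algorithm must look inside $W$.** Take $x\in X\cap W$ and $y\in Y\cap W$. Switch $(x,v^*),(u^*,y)$ to $(x,y),(u^*,v^*)$. This changes only inner slots and creates the path $s,x,y,t$. By Lemma 3.1, $A$ reads an inner slot with probability at least $4/5$.

**It cannot control its first look.** Condition on the seed, the numbering, the set $W$, the pairs of $M$ outside $W$, and the contents of all non-inner slots. This determines the first inner slot read, if any.

All admissible matchings of $W$ give the same degrees and the same non-inner edges. So $M$ is still uniform among these matchings on $W$, and the inner edges of each list are still in uniformly random order.

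If the slot belongs to a vertex of $X$, that vertex has two inner edges, exactly one of which is ordinary. If it belongs to a vertex of $U$, that vertex differs from $u^*$ with probability $2/3$, and then three of its four inner edges are ordinary. The sets $Y$ and $V$ are symmetric. In every case, the slot holds an ordinary edge with probability $1/2$. Thus $A$ reads an ordinary inner edge with probability at least $2/5$.

On the other hand, given $M$, the run of $A$ is independent of $W$. An ordinary edge joins two different non-special pairs of $M$, so it is inner with probability at most $(2/k)^2$. A union bound over the edges read gives $2/5\le4Q/k^2$. ∎

*Proof of Theorem 5.1.* By Lemma 5.3, each good algorithm has order-oblivious cost at least $k^2/10=\Omega(m)$ on some $G_M$. It therefore also has at least this cost under some ordering of $G_M$. By Lemma 5.2, $\tau=O(n)$ in both models. ∎

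## 6 Instance-Non-Optimality for Undirected Graphs in the Order-Dependent Model

**Theorem 6.1.** *In the order-dependent model, every good algorithm has ratio $\Omega(\min\{\lceil m/n\rceil,n^{1/3}\})$ on undirected graphs.*

*Proof.* We use a trimmed version of the graph in [1, Section 7]. Let $\lambda=\min\{m/n,n^{1/3}\}$, which we may assume is at least $8$, and let $q=\sqrt{\lambda n}$. Take disjoint sets $P\ni s$, $R$, and $Z\ni t$ with
$$|P|=\lfloor q/4\rfloor,\qquad |R|=\lceil n/q\rceil,\qquad |Z|=\lfloor\lambda q/16\rfloor .$$
Make $P\cup R$ a clique and join all of $R$ to all of $Z$. Leave the other vertices isolated. The $P$–$R$ edges have weight $2$ and the rest have weight $1$, so $d(s,t)=3$. Since $|R|\le 2n/q\le q/4$ and $\lambda q\le n$, this uses at most $n$ vertices and at most $\lambda n\le m$ edges.

The edges inside $P$ are within distance $1$ of $s$, and the $R$–$Z$ edges are within distance $1$ of $t$. These two sets are therefore separated, and $\kappa=\Omega(\lambda n)$. By Theorem 4.1, every good algorithm has cost $\Omega(\lambda n)$ under some ordering.

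An algorithm tailored to that ordering queries all degrees, reads the list of $t$, and reads the slots where it expects the $P$–$R$ edges. This takes $O(n+|P||R|)=O(n)$ queries. It outputs $3$ if all answers are as expected, and otherwise reads the whole graph and computes the answer.

Consider any simple graph that gives the expected answers. The degrees force each vertex of $R$ to be adjacent to all other non-isolated vertices. Hence the vertices of $Z$, which have degree $|R|$, have no neighbors outside $R$. Every $s$–$t$ path must then use a $P$–$R$ edge of weight $2$ and end with an edge of weight $1$. A path of length $3$ has been read, so the output is correct. Thus $\tau=O(n)$. ∎

## 7 The Remaining Upper Bounds

We now fix the ordering. For an edge $e$, let $p(e)$ be the probability that $A$ reads it. For a vertex $w$, let $p(w)$ be the probability that $A$ makes a query at $w$ or receives $w$ in an answer. Then
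$$\sum_e p(e)\le Q,\qquad \sum_w p(w)\le 2Q .$$

### 7.1 Directed Graphs

**Theorem 7.1.** *In both order models, bidirectional Dijkstra has ratio $O(\lceil m/n\rceil)$ on directed graphs.*

*Proof.* Call a vertex a *hub* if its in- or out-degree exceeds $n/4$. There are $h\le8m/n$ hubs. A *handle* of $E_s$ is either the tail $u$ of an edge in $E_s$, or an edge $(u,x)\in E_s$ whose head is not a hub.

Each tail sends at most $h$ edges to hubs, so there are at least $\kappa/(h+1)$ handles. Some handle $\alpha$, of the form $u$ or $(u,x)$, therefore has $p(\alpha)\le3(h+1)Q/\kappa$. Symmetrically, $E_t$ has a handle $\beta$, of the form $v$ or $(y,v)$, with the same bound. By separation, $d(s,u)+d(v,t)<d(s,t)$.

At least $n/2-4\ge n/4$ vertices $w\notin\{u,x,y,v\}$ have neither $(w,x)$ nor $(y,w)$ as an edge, where conditions on an undefined $x$ or $y$ are omitted. Choose one with $p(w)\le8Q/n$.

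If $\alpha$ or $\beta$ is the edge $(u,v)$, make it cheap. Otherwise $x\ne v$ and $y\ne u$, and we arrange a cheap edge $(u,w)$ as follows. If it exists, make it cheap. If it does not, insert it when $\alpha=u$, and subdivide $\alpha$ by $w$ when $\alpha=(u,x)$. Arrange a cheap edge $(w,v)$ symmetrically. The graph remains simple.

In either case $d(s,t)$ drops, and only queries involving $\alpha$, $\beta$, or $w$ have new answers. Lemma 3.1 gives
$$\frac45\le\frac{6(h+1)Q}{\kappa}+\frac{8Q}{n}.$$
Hence $\kappa/Q=O(h+1+\kappa/n)=O(\lceil m/n\rceil)$. ∎

### 7.2 Undirected Graphs

**Theorem 7.2.** *In the order-dependent model, bidirectional Dijkstra has ratio $O(\min\{\lceil m/n\rceil,n^{1/3}\})$ on undirected graphs.*

We prove two bounds on $\kappa/Q$. The first is found in both [1] and [5]. The second uses the counting argument of [1, Section 8.2].

**Lemma 7.3.** $\kappa/Q=O(1+\kappa/n)$.

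*Proof.* Choose $e\in E_s$, $f\in E_t$, and a vertex $w$, each with minimum $p$. Unless $w$ equals or is adjacent to an end of $e$, subdivide $e$ by $w$. In the resulting graph, do the same for $f$. Make the edges at $w$ cheap, along with whichever of $e,f$ remain.

The ends of $e$ and $f$ are now joined by cheap paths of at most four edges, so $d(s,t)$ drops. By Lemma 3.1,
$$\frac45\le p(e)+p(f)+p(w)\le\frac{2Q}{\kappa}+\frac{2Q}{n}.\qquad∎$$

**Lemma 7.4.** *If $\kappa\ge4n$ and $Q\le\kappa/16$, then $\kappa/Q=O(n/\sqrt\kappa)$.*

*Proof.* Call an edge *hot* if $p(e)\ge1/4$, and *cold* otherwise. At most $4Q\le\kappa/4$ edges are hot. By Lemma 3.1:

> $(*)$ A modification confined to the slots of at most three cold edges cannot change $d(s,t)$.

Write each edge of $E_s$ as $ux$ with $d(s,u)\le d(s,x)$, and call $x$ its *far end*. Write each edge of $E_t$ as $vy$ with $d(v,t)\le d(y,t)$. For each far end $x$ of a cold edge in $E_s$, designate one such edge as the *anchor* of $x$. After discarding the hot edges and the at most $n\le\kappa/4$ anchors, we can keep exactly $k=\lceil\kappa/2\rceil$ edges in each of $E_s$ and $E_t$.

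Consider kept edges $e=ux\in E_s$ and $f=vy\in E_t$, and let $u_0x$ be the anchor of $x$. The edges $e,f$ are disjoint, and every edge between them is hot. Otherwise at most three cold edges would join $u$ to $v$, and making them cheap would contradict $(*)$.

We claim that $G$ contains an edge from each of the pairs $\{uv,xy\}$ and $\{uy,xv\}$. If not, switch $e,f$ to the absent pair, and make the new edges and the anchor cheap. This creates the cheap path $u,v$ or $u_0,x,v$. Shortest paths from $s$ to $u$ and to $u_0$ avoid $x$, as it is a far end, and avoid $v$, by separation. So they survive the switch. Likewise, a shortest path from $v$ to $t$ avoids $y$ and $u$, and survives. Thus $d(s,t)$ drops, contradicting $(*)$.

An edge from the first pair and an edge from the second always share an end. So some end $z$ of one of $e,f$ is joined by hot edges to both ends of the other. Charge the pair $(e,f)$ to $z$.

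Let $h_z$ be the number of hot edges at $z$. For a pair charged to $z$, there are at most $n$ choices for the edge containing $z$, and then at most $\min\{k,h_z^2\}\le h_z\sqrt k$ choices for the other edge. Therefore
$$k^2\le n\sqrt k\sum_z h_z\le 8Qn\sqrt k ,$$
which gives $k/Q\le8n/\sqrt k$. ∎

*Proof of Theorem 7.2.* Since $\kappa\le m$, Lemma 7.3 gives the bound $O(\lceil m/n\rceil)$. It also gives $O(n^{1/3})$ when $\kappa\le4n^{4/3}$. For larger $\kappa$, either $\kappa/Q<16$, or Lemma 7.4 gives $\kappa/Q=O(n/\sqrt\kappa)=O(n^{1/3})$. ∎

Theorems 4.1, 5.1, 6.1, 7.1, and 7.2 together prove Theorem 1.1.
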